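\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\mc}{\mathcal}
\newcommand{\bs}{\boldsymbol}
\newcommand{\pl}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\tL}{\widetilde{\mathbf{L}}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\DQ}{\mathcal{D}(\mathcal{Q})}
\newcommand{\DQp}{\mathcal{D}'(\mathcal{Q})}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\cL}{c_{\mathrm{L}}}
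\newcommand{\SL}{S_{\mathrm{L}}^0}
\newcommand{\tphi}{\widetilde{\varphi}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Differentiability of Liouville amplitudes]{A short proof of the
differentiability of Segal amplitudes in Liouville CFT}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Baverez, Guillarmou, Kupiainen and Rhodes proved that Liouville conformal field
theory carries a differentiable representation $f\mapsto\bT_f$ of the semigroup
of holomorphic annuli. They deduced that Segal amplitudes are differentiable in
their boundary parametrisations, with a differential given by the Virasoro
operators. We give a short proof of both theorems. By Koenigs' linearisation,
$\bT_f$ is locally a fixed operator times two exponentials of sectorial forms,
so its regularity comes from a Neumann series. This requires no estimate of
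multiplicative chaos on moving domains and no non-autonomous evolution
equation, and it shows that $\bT_f$ is real analytic in $f$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Liouville conformal field theory and its amplitudes}
Fix $\gamma\in(0,2)$ and $\mu>0$, and put $Q=\frac\gamma2+\frac2\gamma$ and
$\cL=1+6Q^2$. On a Riemannian surface $(\Sigma,g)$, Liouville conformal field
theory (CFT) gives a meaning to the path integral
\[
\int \prod_{i=1}^m e^{\alpha_i\phi(x_i)}\,
e^{-\frac1{4\pi}\int_\Sigma(|\dd\phi|_g^2+QK_g\phi+4\pi\mu e^{\gamma\phi})
\,\dd{\rm v}_g}\,D\phi .
\]
It was constructed probabilistically in \cite{DKRV,GRV}. If $\Sigma$ has $b$
parametrised boundary circles, prescribing the boundary values of $\phi$ turns
the integral into a function of $b$ fields on the unit circle $\T$, called the
\emph{amplitude}. Under the Seiberg bounds
\begin{equation}\label{seiberg}
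\alpha_i<Q\ \text{ for all } i,\qquad \sum_i\alpha_i>Q\chi(\Sigma),
\end{equation}
it lies in $\mc H^{\otimes b}$, where $\mc H$ is the Hilbert space of the theory.
Amplitudes obey Segal's gluing axioms \cite{Segal,GKRV}. Their dependence on the
boundary parametrisations was determined in \cite{BGKR}, and this is a basic tool
for conformal blocks and Ward identities \cite{BGKRX,WX}.

That dependence is governed by the semigroup of annuli of Segal and Neretin
\cite{Segal,Neretin}. Let $\D$ be the closed unit disk. Let $\mc S$ be the
semigroup of smooth embeddings $f:\D\to\D^\circ$ that are holomorphic in
$\D^\circ$ and fix $0$. Let $\mc S_\eps$ consist of those that extend
holomorphically to $(1+\eps)\D^\circ$ and smoothly to its boundary, and put
$\mc S_>=\bigcup_{\eps>0}\mc S_\eps$. Write
\[
\A_f=\D\setminus f(\D^\circ),\qquad \eta_f(z)=\log\Big|\frac{zf'(z)}{f(z)}\Big|,
\qquad g_\A=\frac{|\dd z|^2}{|z|^2}.
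\]
Given a field $\tphi$ on $\T$, let $X=X_\D+P\tphi$ be the sum of a Dirichlet
Gaussian free field on $\D$ and the harmonic extension of $\tphi$. Let
$M(X,\dd x)=|x|^{-\gamma Q}e^{\gamma X(x)}\dd x$ be its multiplicative chaos in the
metric $g_\A$. For $F$ measurable, and bounded or nonnegative, the
\emph{propagator} of $f\in\mc S$ is
\begin{equation}\label{defT}
\bT_fF(\tphi)=|f'(0)|^{\frac{Q^2}2}\,
\E\Big[F\big((X\circ f+Q\eta_f)|_\T\big)\,e^{-\mu M(X,\A_f)}\Big].
\end{equation}
Let $\DQ\subset\mc H\subset\DQp$ be the form domain of the Liouville Hamiltonian
$\bH$ and its antidual. The Virasoro operators $\bL_n,\tL_n$ map $\DQ$ to $\DQp$.
We identify a vector field $v(z)\pl_z$, holomorphic near $\T$, with the function
$v$, and set
\begin{equation}\label{defHv}
\bH_v=-\sum_{n\in\Z}\big(v_n\bL_n+\bar v_n\tL_n\big)
\qquad\text{if}\quad v(z)=\sum_{n\in\Z}v_nz^{n+1}.
\end{equation}
Thus $\bH_{-z}=\bH$. Our first statement contains \cite[Theorem 1.1]{BGKR}.

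\begin{theorem}[Representation of the semigroup]\label{th1}
For all $f_1,f_2\in\mc S$ one has $\bT_{f_1\circ f_2}=\bT_{f_1}\bT_{f_2}$. Let
$\eps>0$. For $f\in\mc S_\eps$, the operator $\bT_f$ extends to a bounded operator
$\DQp\to\DQ$, and
\[
f\in\mc S_\eps\longmapsto \bT_f\in\mc L(\DQp,\DQ)
\]
is real analytic for the supremum norm on $(1+\eps)\D$. In particular this map is
differentiable with values in $\mc L(\DQ)$. Its differential in the direction $v$
is
\begin{equation}\label{DT}
D_v\bT_f\,F=-\bT_f\,\bH_{v/f'}F,\qquad F\in\DQ .
\end{equation}
\end{theorem}

As in \cite{BGKR}, the composition law on the whole of $\mc S$ is an identity
between operators on bounded functions, and boundedness on $\mc H$ is proved for
$f\in\mc S_>$.

Next, let $S_g=(\Sigma,g,{\bf x},\bs\zeta)$ be an admissible surface (see Section
\ref{sec:geom}) whose $b$ boundary parametrisations $\zeta_j$ are incoming. Glue a
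disk along each $\zeta_j$. This gives a closed surface $\hat\Sigma$, in which
$\zeta_j$ extends to a holomorphic chart defined near $\D$. Extend $g$ to a metric
$\hat g$ by putting $g_\A$ on the punctured disks. Let ${\rm Hol}_\eps(\A)$ be the
space of functions holomorphic on $\{(1+\eps)^{-1}<|z|<1+\eps\}$ and smooth up to
the boundary. For $\bs f\in{\rm Hol}_\eps(\A)^b$ near $\Id$, let
$\Sigma^{\bs f}\subset\hat\Sigma$ be the deformation of $\Sigma$ bounded by the
parametrised curves $\zeta_j\circ f_j$. Given an admissible metric $g^{\bs f}$ on
it, put
\[
S_g\cdot\bs f=\big(\Sigma^{\bs f},g^{\bs f},{\bf x},(\zeta_j\circ f_j)_j\big),
\qquad W(\bs f)=\SL(\Sigma^{\bs f},g^{\bs f},\hat g),
\]
where $\SL$ is the anomaly functional \eqref{SL}. The next statement contains the
main result of \cite{BGKR}, which is Theorem 1.2 there.

\begin{theorem}[Differential of the amplitudes]\label{th2}
Let $\bs\alpha$ satisfy \eqref{seiberg}. There is a neighbourhood $\mc U$ of $\Id$
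in ${\rm Hol}_\eps(\A)^b$ with the following property. Let
$(g^{\bs f})_{\bs f\in\mc U}$ be a $C^1$ family of admissible metrics with
$g^{\Id}=g$, and with $g^{\bs f}=g$ outside a neighbourhood of $\pl\Sigma$ that
contains no marked point. Then $\bs f\mapsto\mc A_{S_g\cdot\bs f,\bs\alpha}$ is
$C^1$ from $\mc U$ to $\mc L(\DQp^{\otimes b},\C)$, hence also to
$\mc L(\DQ^{\otimes b},\C)$. For ${\bf v}=(v_1,\dots,v_b)$ with
$v_j=\sum_nv_{jn}z^{n+1}$, and for $F\in\DQ^{\otimes b}$,
\[
D_{\bf v}\mc A_{S_g\cdot,\bs\alpha}(\Id)F=
-\sum_{j=1}^b\mc A_{S_g,\bs\alpha}\bH_{v_j}^{(j)}F
-\cL\Big(\sum_{j=1}^b\frac{\Re v_{j0}}{12}+D_{\bf v}W(\Id)\Big)
\mc A_{S_g,\bs\alpha}F,
\]
where $\bH^{(j)}_{v}$ is $\bH_v$ acting on the $j$-th factor.
\end{theorem}

\subsection{Earlier work and the present proof}
The proof in \cite{BGKR} has four parts.
\begin{enumerate}
\item The kernel of $\bT_f$ is computed with Dirichlet-to-Neumann maps and
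determinants, after extending amplitudes to non-admissible metrics.
\item Norm continuity of $f\mapsto\bT_f$ is obtained from estimates on chaos
measures and Green functions of varying annuli.
\item The path $f+tv$ is treated as a non-autonomous flow, which is approximated
by piecewise autonomous ones using energy estimates.
\item General annuli are reduced to holomorphic ones by a Beltrami equation.
\end{enumerate}
This scheme has since been carried over to boundary Liouville theory \cite{GRW}
and to compactified imaginary Liouville theory \cite{XX}. In the latter paper,
continuity is singled out as the main difficulty. Henriques and Tener \cite{HT2}
integrate unitary positive energy representations of the Virasoro algebra to the
semigroup of annuli by time-ordered exponentials. We do not use their results.

Our main point is that parts (2) and (3) can be dropped. A map close to
$z\mapsto rz$ lies on an \emph{autonomous} flow, whose vector field is close to
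$-z$ and depends holomorphically on the map. This gives, for all $f$ near a given
$f_0\in\mc S_>$,
\begin{equation}\label{key}
\bT_f=e^{-\tau\bH}\,\bT_k\;e^{-\tau\bH_{u_1(f)}}\,e^{-\tau\bH_{u_2(f)}},
\end{equation}
where $\tau>0$ and $k\in\mc S_>$ are fixed and $u_1,u_2$ are holomorphic in $f$.
Analyticity can be read off from this formula. Part (1) becomes one application of
the gluing theorem to a disk, with admissible metrics only. Part (4) becomes a
linear equation solved by a Neumann series.

Several ingredients are borrowed. The linearisation is due to Koenigs
\cite{Koenigs}. Its relation with flows is classical \cite{BePo}, and Tener has
used it in CFT \cite{Tener}. Lemma \ref{lem:forms} is a simple case of Kato's
theory of holomorphic families of forms \cite[Chapters VII and IX]{Kato}. Welding
by an integral equation of the second kind is also classical; compare
\cite[Section 3.2]{HT1}. From \cite{BGKR} we keep the Markov argument for the
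composition law, the reduction to collars, and the idea of writing an annulus as
$\bT_{f_-}^*\bT_{f_+}$.

No result of \cite{BGKR} is assumed. What we need from Liouville theory is stated
in Propositions \ref{input1} and \ref{input2}. These earlier results are also the
starting point of \cite{BGKR}.

\section{Background}

\subsection{Geometric background}\label{sec:geom}
We write $q_\lambda(z)=\lambda z$ and $\iota(z)=1/\bar z$. Laplacians are
nonnegative, and $\Delta$ is the Euclidean one.

\medskip\noindent\textbf{Surfaces.}
An \emph{admissible surface} $S_g=(\Sigma,g,{\bf x},\bs\zeta)$ is a compact
connected Riemann surface with a compatible metric $g$, distinct interior marked
points ${\bf x}$, and analytic boundary parametrisations
$\zeta_j:\T\to\pl_j\Sigma$, such that the holomorphic extension of each $\zeta_j$
satisfies $\zeta_j^*g=g_\A$ near $\T$. A circle is \emph{incoming} if $\Sigma$ lies
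on the side $|z|>1$ in this chart, and \emph{outgoing} otherwise. For
$f\in\mc S_>$, the boundary of $\A_f$ is parametrised by $\Id$ (outgoing) and $f$
(incoming).

\medskip\noindent\textbf{Anomaly.}
The scalar curvature satisfies
$K_{e^\omega g}\dd{\rm v}_{e^\omega g}=(K_g+\Delta_g\omega)\dd{\rm v}_g$. Set
\begin{equation}\label{SL}
\SL(\Sigma,g,e^\omega g)=\frac1{96\pi}\int_\Sigma
\big(|\dd\omega|_g^2+2K_g\omega\big)\,\dd{\rm v}_g .
\end{equation}
Suppose that $g,g',g''$ are conformal and that $g'=g$ near $\pl\Sigma$. An
integration by parts gives
\begin{equation}\label{cocycle}
\SL(\Sigma,g,g')+\SL(\Sigma,g',g'')=\SL(\Sigma,g,g'').
\end{equation}
Let $Z_{\Sigma,g}$ be the inverse square root of the regularised determinant of
the Dirichlet Laplacian. For such $g,g'$, Polyakov's formula \cite[(1.17)]{OPS}
reads
\begin{equation}\label{polyakov}
Z_{\Sigma,g'}=e^{\SL(\Sigma,g,g')}Z_{\Sigma,g}.
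\end{equation}

\medskip\noindent\textbf{Functional spaces.}
For $R>1$, let $E_R(\D)$ be the Banach space of bounded holomorphic functions on
$\{|z|<R\}$ that vanish at $0$. Let $E_R(\A)$ be that of bounded holomorphic
functions on $\A(R)=\{R^{-1}<|z|<R\}$. Both carry the supremum norm. The Fr\'echet
topologies that \cite{BGKR} puts on $\mc S_\eps$ and ${\rm Hol}_\eps(\A)$ are finer
than those of $E_{1+\eps}(\D)$ and $E_{1+\eps}(\A)$. It is therefore enough to work
in these Banach spaces.

Consider a locally bounded map from an open subset of a complex Banach space to a
space of bounded holomorphic functions. By Cauchy's formula on complex lines, it
is holomorphic as soon as each of its point evaluations is. Hence composition,
differentiation, division by a function bounded away from $0$, and contour
integration preserve holomorphic dependence on a parameter, after a slight
shrinking of the domain. So do uniform limits. We use this without further
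comment.

\subsection{Liouville amplitudes}
Write a field on $\T$ as $\tphi=c+\varphi$, with
$\varphi=\sum_{n\ne0}\varphi_ne^{in\theta}$ and
$\varphi_n=\overline{\varphi_{-n}}=(x_n+iy_n)/(2\sqrt n)$ for $n>0$. Let
$\mathbb P_\T$ be the law under which the $x_n,y_n$ are independent standard
Gaussians. Then $\mc H=L^2(\mu_0)$, where $\mu_0=\dd c\otimes\mathbb P_\T$ is viewed
as a measure on a Sobolev space of negative order.

Let $\Sigma$ have $b\ge1$ boundary circles. Let $\phi$ be the sum of the Dirichlet
free field, with covariance $2\pi\Delta_g^{-1}$, and the harmonic extension of
boundary fields $\bs\tphi=(\tphi_1,\dots,\tphi_b)$. Let $\phi_\delta$ denote its
averages on geodesic circles of radius $\delta$. The chaos measure
$M^g(\phi,\dd x)=\lim_{\delta\to0}\delta^{\gamma^2/2}e^{\gamma\phi_\delta}
\dd{\rm v}_g$ is invariant under isometries and satisfies
\begin{equation}\label{chaos}
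M^{e^\omega g}(\phi,\cdot)=M^g\big(\phi+\tfrac Q2\omega,\cdot\big);
\end{equation}
see \cite{GRV,BePow}. In \eqref{defT}, $M=M^{g_\A}$. For an admissible surface,
weights $\alpha_i<Q$ and a functional $F\ge0$, the amplitude is
\begin{multline}\label{amp}
\mc A_{S_g,\bs\alpha}(F,\bs\tphi)=Z_{\Sigma,g}\,
e^{-\frac12(\bs\tphi,({\bf D}_\Sigma-{\bf D})\bs\tphi)}\\
\times\lim_{\delta\to0}\E\Big[F(\phi)\prod_i\delta^{\frac{\alpha_i^2}2}
e^{\alpha_i\phi_\delta(x_i)}\,
e^{-\frac Q{4\pi}\int_\Sigma K_g\phi\,\dd{\rm v}_g-\mu M^g(\phi,\Sigma)}\Big].
\end{multline}
Here ${\bf D}_\Sigma$ is the Dirichlet-to-Neumann map in the parametrisations,
${\bf D}$ is that of $\D$ acting on each circle, and the pairing is that of
$L^2(\dd\theta/2\pi)$. We omit $F$ when $F=1$, and write $\mc A_{\Sigma,g}$ when the
other data are clear. The orientation does not enter \eqref{amp}. So amplitudes are
invariant under every isometry that respects the parametrisations and marked
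points, including orientation reversing ones.

\begin{proposition}[{\cite[Propositions 4.7 and 5.1, Theorem 4.4]{GKRV}}]
\label{input1}
The following hold for admissible surfaces with nonempty boundary.
\begin{enumerate}
\item If $g$ and $g'$ are admissible and agree at the marked points, then
$\mc A_{\Sigma,g'}=e^{\cL\SL(\Sigma,g,g')}\mc A_{\Sigma,g}$.
\item Let $\Sigma$ be obtained by gluing an incoming circle of $\Sigma_1$ to an
outgoing circle of $\Sigma_2$. Let $F_i\ge0$ be a measurable functional of the
field on $\Sigma_i$. Then, almost everywhere in the remaining boundary fields,
\[
\mc A_{\Sigma,g}(F_1\otimes F_2,\cdot)=\frac1{\sqrt2\pi}\int
\mc A_{\Sigma_1,g}(F_1,\cdot,\tphi)\,\mc A_{\Sigma_2,g}(F_2,\tphi,\cdot)\,
\dd\mu_0(\tphi).
\]
\item Under \eqref{seiberg}, the amplitude is in $L^2(\mu_0^{\otimes b})$. For an
annulus without marked points, it is at most
$e^{-a(c_1-c_2)^2}B(\varphi_1,\varphi_2)$ for some $a>0$ and
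$B\in L^2(\mathbb P_\T^{\otimes2})$.
\end{enumerate}
\end{proposition}

We view the amplitude of an annulus as an integral operator, the incoming field
being integrated out. It is bounded on $\mc H$, by (3), the Cauchy--Schwarz
inequality in $\varphi_2$ and Young's inequality in $c_2$.

\subsection{Virasoro operators and holomorphic flows}
For $n>0$ put $\bA_n=\frac i2\pl_{\varphi_n}$ and
$\bA_{-n}=\frac i2(\pl_{\varphi_{-n}}-2n\varphi_n)$, and put
$\bA_0=\frac i2(\pl_c+Q)$. The Virasoro operators of \cite{BGKRV} are
\begin{equation}\label{Ln}
\bL_n=-iQ(n+1)\bA_n+\sum_{m\in\Z}:\!\bA_m\bA_{n-m}\!:
+\frac\mu2\int_0^{2\pi}e^{in\theta}e^{\gamma\tphi(\theta)}\dd\theta ,
\end{equation}
where the last term is a chaos integral, understood as a quadratic form. The
operators $\tL_n$ are obtained by exchanging $\varphi_m$ with $\varphi_{-m}$. All of
them are first defined on the space $\mc C$ of smooth functions of finitely many
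modes whose derivatives grow at most polynomially in $\varphi$ and decay faster
than any exponential in $c$. The closure $\mc Q$ of the form of $\bH=\bL_0+\tL_0$
defines a self-adjoint operator $\bH\ge Q^2/2$. We norm $\DQ$ by $\mc Q^{1/2}$, so
that $\bH:\DQ\to\DQp$ is an isometry.

\begin{proposition}[{\cite[Theorems 1.1, 2.8 and 3.1, Lemma 2.1]{BGKRV}}]
\label{input2}
\leavevmode
\begin{enumerate}
\item The operators $\bL_n,\tL_n$ are bounded $\DQ\to\DQp$, with norm
$O((1+|n|)^{3/2})$. Moreover $\bL_n^*=\bL_{-n}$ and $\tL_n^*=\tL_{-n}$.
\item There is a constant $C_0\ge1$ with the following property. Let
$u=-\omega z+\sum_{n\ge1}u_nz^{n+1}$ be holomorphic near $\D$, with $\omega$ real
and $\omega>C_0\sum_{n\ge1}n^2|u_n|$. Let $\phi_t$ be its flow, so that
$\pl_t\phi_t=u\circ\phi_t$ and $\phi_0=\Id$. Then for $t>0$, $\bT_{\phi_t}$ coincides
on $\mc H$ with the semigroup $e^{-t\bH_u}$ of the closed sectorial form defined by
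$\bH_u$ on $\DQ$.
\end{enumerate}
\end{proposition}

In (1), the cited lemma bounds the free field part of \eqref{Ln}, and the chaos
term is dominated by the one in $\bH$. By (1) and Cauchy's estimates,
$v\mapsto\bH_v$ is a bounded $\R$-linear map from $E_R(\D)$ or $E_R(\A)$ to
$\mc L(\DQ,\DQp)$. By (2), $\bT_{q_r}=r^{\bH}$ for $0<r<1$.

\section{Annulus propagators}

\subsection{The composition law}
For $f\in\mc S$, the function $\eta_f$ is harmonic in $\D^\circ$, vanishes at $0$,
and satisfies $f^*g_\A=e^{2\eta_f}g_\A$. Put $X\cdot f=X\circ f+Q\eta_f$.

\begin{proposition}\label{prop:comp}
For $f_1,f_2\in\mc S$ we have $\bT_{f_1\circ f_2}=\bT_{f_1}\bT_{f_2}$.
\end{proposition}

\begin{proof}
The chain rule gives $X\cdot(f_1\circ f_2)=(X\cdot f_1)\cdot f_2$. By
\eqref{chaos}, almost surely
\[
M(X,\A_{f_1\circ f_2})=M(X,\A_{f_1})+M(X,f_1(\A_{f_2}))
=M(X,\A_{f_1})+M(X\cdot f_1,\A_{f_2}).
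\]
Condition on the field $X$ in $\A_{f_1}$. The free field is Markov and conformally
invariant, and $\eta_{f_1}$ is harmonic. So $X\cdot f_1$ is conditionally a
Dirichlet free field on $\D$ plus the harmonic extension of
$(X\cdot f_1)|_\T$. Therefore
\[
\bT_{f_1\circ f_2}F=|f_1'(0)|^{\frac{Q^2}2}\,
\E\Big[(\bT_{f_2}F)\big((X\cdot f_1)|_\T\big)\,e^{-\mu M(X,\A_{f_1})}\Big]
=\bT_{f_1}\bT_{f_2}F.\qedhere
\]
\end{proof}

\subsection{Propagators as amplitudes}
Let $f\in\mc S_>$. A metric $g=e^\sigma g_\A$ on $\A_f$ is admissible exactly when
$\sigma=0$ near $\T$ and $\sigma=-2\eta_f\circ f^{-1}$ near $f(\T)$. We extend
$\sigma$ to $f(\D)$ by the latter formula. Then $\sigma\in C_c^\infty(\D^\circ)$, and
$\sigma$ is harmonic on $f(\D)$. Define
\[
I(f,\sigma)=\frac1{96\pi}\int_\D|\dd\sigma|^2\,\dd x-\frac1{12}\log|f'(0)| .
\]

\begin{proposition}\label{prop:kernel}
We have $\mc A_{\A_f,g}=\sqrt2\pi\,e^{\cL I(f,\sigma)}\,\bT_f$. In particular,
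$\bT_f$ is bounded on $\mc H$ for every $f\in\mc S_>$.
\end{proposition}

\begin{proof}
Choose an admissible metric $g_0=e^\kappa g_\A$ on $\D$, and extend $g$ to $\D$ by
$f_*g_0$ on $f(\D)$. Then $(\D,g)$ is the gluing of $(\A_f,g)$ with a copy of
$(\D,g_0)$.

\smallskip\noindent\textbf{Step 1: gluing.}
Let $F\ge0$ be measurable. On the inner disk we use the functional
\[
F_2(\phi)=F(\phi\circ f|_\T)\,\exp\Big(\frac Q{4\pi}\int_{f(\D)}K_g\phi\,
\dd{\rm v}_g+\mu M^g(\phi,f(\D))\Big),
\]
whose exponent is almost surely finite for $\mu_0$-almost every boundary value.
It cancels the curvature and chaos terms in \eqref{amp}. Since
${\bf D}_\D={\bf D}$, we get $\mc A_{f(\D),g}(F_2,\cdot)=Z_{\D,g_0}F$. On $\A_f$ we
have $K_g\dd{\rm v}_g=\Delta\sigma\,\dd x$, while $\Delta\sigma=0$ on $f(\D)$. So
Proposition \ref{input1}(2), with $F_1=1$, gives
\[
\frac{Z_{\D,g_0}}{\sqrt2\pi}\,\mc A_{\A_f,g}F=Z_{\D,g}\,
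\E\Big[F(X\circ f|_\T)\,
e^{-\frac Q{4\pi}\int_\D X\Delta\sigma\,\dd x-\mu M^g(X,\A_f)}\Big].
\]

\smallskip\noindent\textbf{Step 2: a Gaussian shift.}
The harmonic part of $X$ does not contribute to $\int X\Delta\sigma$. Hence
$-\frac Q{4\pi}\int X\Delta\sigma$ is a centred Gaussian variable. Its variance is
$\frac{Q^2}{8\pi}\int|\dd\sigma|^2$, and its covariance with $X$ is
$-\frac Q2\sigma$. The Cameron--Martin theorem thus replaces $X$ by
$X-\frac Q2\sigma$. This turns $X\circ f$ into $X\cdot f$ and, by \eqref{chaos},
$M^g(X,\A_f)$ into $M(X,\A_f)$. The expectation above therefore equals
\[
e^{\frac{Q^2}{16\pi}\int|\dd\sigma|^2}\,|f'(0)|^{-\frac{Q^2}2}\,\bT_fF
=e^{6Q^2I(f,\sigma)}\,\bT_fF .
\]

\smallskip\noindent\textbf{Step 3: the determinants.}
By \eqref{polyakov}, it remains to show that $\SL(\D,g_0,g)=I(f,\sigma)$. Write
$g=e^\omega g_0$. Then $\omega\in C_c^\infty(\D^\circ)$ and
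$\omega(0)=-2\log|f'(0)|$. The measures $\nu=K_g\dd{\rm v}_g$ and
$\nu_0=K_{g_0}\dd{\rm v}_{g_0}$ satisfy $\Delta\omega=\nu-\nu_0$ and
$\Delta\kappa=\nu_0-4\pi\delta_0$ as distributions. Since $\kappa$ vanishes near
$\T$, we get
\[
\int\omega\,\dd\nu_0=\int\kappa\,\dd(\nu-\nu_0)+4\pi\omega(0),\qquad
\int\eta_f\,\dd\nu_0=4\pi\eta_f(0)=0 .
\]
The first identity yields
\[
96\pi\,\SL(\D,g_0,g)=\int\omega\,\dd(\nu+\nu_0)
=\int(\omega+\kappa)\,\dd\nu-\int\kappa\,\dd\nu_0+4\pi\omega(0).
\]
We split the integral of $\omega+\kappa$ in two. On $\A_f$ we have
$\omega+\kappa=\sigma$, which contributes
$\int\sigma\Delta\sigma=\int_\D|\dd\sigma|^2$. On $f(\D)$ we have
$(\omega+\kappa)\circ f=\kappa-2\eta_f$ and $\nu=f_*\nu_0$, which contributes
$\int\kappa\,\dd\nu_0$. The total is $\int_\D|\dd\sigma|^2-8\pi\log|f'(0)|$, as
required.
\end{proof}

\section{Differentiability of propagators and amplitudes}

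\subsection{Quadratic forms and flows}
Let $B\in\mc L(\DQ,\DQp)$ satisfy $\|B-\bH\|<\frac12$. It defines a closed
sectorial form on $\DQ$, with numerical range in $\{|\arg\lambda|\le\pi/6\}$. It
therefore generates a semigroup $e^{-tB}$ on $\mc H$, and the domain of the
generator is dense in $\DQ$ \cite[Theorem VI.2.1 and Section IX.1.6]{Kato}.

\begin{lemma}\label{lem:forms}
For $t>0$, the map $B\mapsto e^{-tB}$ is holomorphic from the ball
$\{\|B-\bH\|<\frac12\}$ to $\mc L(\DQp,\DQ)$.
\end{lemma}

\begin{proof}
Let $\Gamma$ be the union of the two rays $\arg\lambda=\pm3\pi/4$, oriented upwards.
For $\lambda\in\Gamma$, the spectral theorem gives
$\|(\lambda+\bH)^{-1}\|_{\DQp\to\DQ}\le\sup_{x>0}x/|\lambda+x|\le\sqrt2$. Hence
\[
e^{-tB}=\frac1{2\pi i}\int_\Gamma e^{t\lambda}(\lambda+B)^{-1}\dd\lambda
=\sum_{n\ge0}\frac1{2\pi i}\int_\Gamma e^{t\lambda}
\big[(\lambda+\bH)^{-1}(\bH-B)\big]^n(\lambda+\bH)^{-1}\dd\lambda .
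\]
The $n$-th term is a homogeneous polynomial of degree $n$ in $B-\bH$. Its norm in
$\mc L(\DQp,\DQ)$ is at most $C_t(\sqrt2\,\|B-\bH\|)^n$.
\end{proof}

For each $R>1$, fix a ball around $-z$ in $E_R(\D)$ so small that its elements
satisfy
\[
\Re\frac{u(z)}z<-\frac12\ \text{ for }|z|<R,\qquad \|\bH_u-\bH\|<\frac12,\qquad
C_0\sum_{n\ge1}n^2|u_n|<1 .
\]
We call $u$ in this ball \emph{elementary} if $u'(0)=-1$ or if $u$ is linear.
Elementary fields span $E_R(\D)$ over $\R$. The flow $\phi_t$ of an elementary field
exists on $\{|z|<R\}$ for all $t\ge0$ and satisfies $|\phi_t(z)|\le e^{-t/2}|z|$.
Thus $\phi_t\in\mc S_>$ for $t>0$.

\begin{lemma}\label{lem:elem}
If $u$ is elementary, then $\bT_{\phi_t}=e^{-t\bH_u}$ for all $t>0$.
\end{lemma}

\begin{proof}
If $u'(0)=-1$, this is Proposition \ref{input2}(2). Suppose that $u=-az$. Consider
the unitary group ${\bf R}_\theta F(\tphi)=F(\tphi(e^{i\theta}\cdot))$. By
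\eqref{defT}, $\bT_{\phi_t}=e^{-t\Re(a)\bH}{\bf R}_{-t\Im a}$. The group preserves
$\mc Q$ and $\mc C$. By \eqref{Ln}, its generator on $\mc C$ is
\[
i\sum_{n\neq0}n\varphi_n\pl_{\varphi_n}=i(\bL_0-\tL_0).
\]
So the spaces $\mc H_k=\{F:{\bf R}_\theta F=e^{ik\theta}F\text{ for all }\theta\}$,
$k\in\Z$, decompose both $\mc H$ and $\DQ$ orthogonally, and $\bL_0-\tL_0=k$ on
$\mc H_k\cap\DQ$. On this space $\bH_u=\Re(a)\bH+ik\Im a$, which proves the claim.
\end{proof}

\begin{lemma}\label{lem:koenigs}
Let $1<R'<R$ and $r=e^{-\tau}\in(0,1)$. Every $p\in E_R(\D)$ with $p'(0)=r$ that is
close enough to $q_r$ is the time $\tau$ map of an elementary field
$u\in E_{R'}(\D)$. This field depends holomorphically on $p$.
\end{lemma}

\begin{proof}
Write $p(z)=rz(1+\delta(z))$. Then $\delta(0)=0$, and
$|\delta(z)|\le\|\delta\|_\infty|z|/R$ by Schwarz's lemma. If $\|\delta\|_\infty$ is
small, the iterates of $p$ satisfy $|p^{\circ n}(z)|\le r^{n/2}|z|$. Hence
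\[
h(z)=\lim_{n\to\infty}r^{-n}p^{\circ n}(z)
=z\prod_{n\ge0}\big(1+\delta(p^{\circ n}(z))\big)
\]
converges uniformly in $z$ and $p$. The function $h\in E_R(\D)$ is thus holomorphic
in $p$. It equals $\Id$ for $p=q_r$, and it satisfies $h'(0)=1$ and $h\circ p=rh$.

Put $u=-h/h'$. For $p$ near $q_r$, this field lies in $E_{R'}(\D)$, is holomorphic
in $p$, is close to $-z$, and has $u'(0)=-1$. Its flow satisfies
$\pl_t(h\circ\phi_t)=-h\circ\phi_t$, so $h\circ\phi_\tau=rh=h\circ p$. As $h$ is
injective near $0$, we get $\phi_\tau=p$ near $0$, and hence on $\{|z|<R'\}$.
\end{proof}

\subsection{Proof of Theorem \ref{th1}}
The composition law is Proposition \ref{prop:comp}. Let $R>1$.

\smallskip\noindent\textbf{Analyticity.}
Let $f_0\in\mc S\cap E_R(\D)$. It is univalent on a neighbourhood of $\D$, so we can
fix $r=e^{-\tau}<1$ so close to $1$ that $k(z)=r^{-1}f_0(r^{-2}z)$ belongs to
$\mc S_>$. For $f$ near $f_0$ in $E_R(\D)$, put
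\[
\lambda=\frac{f'(0)}{f_0'(0)},\qquad p=\frac r\lambda\,f_0^{-1}\circ f,
\qquad\text{so that}\qquad f=q_r\circ k\circ q_{r\lambda}\circ p .
\]
The map $q_{r\lambda}$ is the time $\tau$ map of the elementary field
$u_1(f)=(-1+\tau^{-1}\log\lambda)z$. For $R_1>1$ close enough to $1$, the map
$p\in E_{R_1}(\D)$ is holomorphic in $f$, is close to $q_r$, and has $p'(0)=r$. By
Lemma \ref{lem:koenigs}, it is the time $\tau$ map of an elementary field $u_2(f)$
that is holomorphic in $f$. Proposition \ref{prop:comp} and Lemma \ref{lem:elem}
now give \eqref{key}.

In \eqref{key}, the operator $e^{-\tau\bH}\bT_k$ does not depend on $f$. It is
bounded $\mc H\to\DQ$ by Proposition \ref{prop:kernel}. The other two factors are
real analytic in $f$ with values in $\mc L(\DQp,\DQ)$, by Lemma \ref{lem:forms} and
the $\R$-linearity of $u\mapsto\bH_u$. So the same is true of $\bT_f$.

\smallskip\noindent\textbf{The differential.}
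Fix $f\in\mc S\cap E_R(\D)$, and radii $1<R''<R'<R$ such that $f'$ has no zero in
$R'\D$. By what we have just proved, $\bT$ is differentiable at $f$ in
$E_{R''}(\D)$. Let $w\in E_{R'}(\D)$ be elementary, with flow $\phi_t$. The curve
$t\mapsto f\circ\phi_t\in E_{R''}(\D)$ has right derivative $f'w$ at $t=0$, and
$\bT_{f\circ\phi_t}=\bT_fe^{-t\bH_w}$. Differentiating at $t=0$ gives
\[
D_{f'w}\bT_f\,F=-\bT_f\bH_wF
\]
for $F$ in the domain of the generator of $e^{-t\bH_w}$. By density, this holds for
all $F\in\DQ$. Both sides are $\R$-linear in $w$, so the identity holds for every
$w\in E_{R'}(\D)$. Taking $w=v/f'$ gives \eqref{DT}. \qed

\medskip
We record one consequence. Let $w\in E_R(\D)$ and $0<\rho<1$, and put
$w_\rho(z)=w(\rho z)/\rho$. Then, on $\DQ$,
\begin{equation}\label{commute}
\bH_w\,\rho^{\bH}=\rho^{\bH}\,\bH_{w_\rho}.
\end{equation}
Indeed, the composition law gives
$\bT_{\rho(\Id+tw)}\bT_{q_\rho}=\bT_{\rho^2(\Id+tw_\rho)}$ for small $t$.
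Differentiate at $t=0$ using \eqref{DT}, and cancel on the left one factor
$\rho^{\bH}$, which is injective on $\DQp$.

\subsection{Welding and the amplitudes of annuli}
For $v=\sum_nv_nz^{n+1}$, let $v_+$ and $v_-$ be the sums over $n\ge0$ and over
$n<0$.

\begin{lemma}\label{lem:weld}
Let $1<R'<R$. There is a real analytic map $f\mapsto(\psi_+,\psi_-)$ from a
neighbourhood of $\Id$ in $E_R(\A)$ to $E_{R'}(\D)^2$, which sends $\Id$ to
$(\Id,\Id)$, such that $\psi_-'(0)=1$ and
\[
\Psi\circ f=\psi_+\ \text{ near }\T,\qquad\text{where }
\Psi=\iota\circ\psi_-\circ\iota .
\]
Its differential at $\Id$ in the direction $v$ is given by $\dot\psi_+=v_+$ and
$\dot\psi_-=\sum_{n\ge1}\bar v_{-n}z^{n+1}$.
\end{lemma}

\begin{proof}
Fix $R_1\in(R',R)$. For $f$ near $\Id$, the quotient $(f(w)-f(z))/(w-z)$ is
holomorphic and close to $1$ on a fixed neighbourhood of the closure of
$\A(R_1)^2$. In particular $f$ is univalent on $\A(R_1)$.

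Let $\beta$ be holomorphic on $\A(R_1)$. Cauchy's formula gives a unique
decomposition $\beta\circ f^{-1}=\beta_{\rm in}+\beta_{\rm out}$ on $f(\A(R_1))$, in
which $\beta_{\rm in}$ extends holomorphically inside $f(\T)$, and
$\beta_{\rm out}$ extends outside and vanishes at $\infty$. The operator
$\Pi_f\beta=\beta_{\rm in}\circ f$ is a projection, it satisfies $\Pi_ff=f$, and
\[
\Pi_f\beta(z)=\frac1{2\pi i}\oint_{|w|=\varrho}
\frac{f'(w)\beta(w)}{f(w)-f(z)}\,\dd w\qquad(|z|<\varrho<R_1).
\]
The singularity cancels in the difference $\Lambda_f=\Pi_f-\Pi_{\Id}$, so we may
move the contour to $\T$:
\[
\Lambda_f\beta(z)=\frac1{2\pi i}\oint_\T
\pl_w\Big(\log\frac{f(w)-f(z)}{w-z}\Big)\beta(w)\,\dd w .
\]
Thus $\Lambda_f\in\mc L(E_{R_1}(\A))$ is holomorphic in $f$. For $f$ near $\Id$, it
satisfies $\sup_{\A(R_1)}|\Lambda_f\beta|\le\frac12\sup_\T|\beta|$.

Now take $\beta=(1+\Lambda_f)^{-1}f$, which is holomorphic in $f$. Its defining
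equation says that
\[
y:=\beta-\Pi_{\Id}\beta=f-\Pi_f\beta .
\]
The first expression gives $\Pi_{\Id}y=0$, and the second gives $\Pi_fy=y$. So
$\Lambda_fy=y$, which forces $y=0$. This means that $\beta$ extends
holomorphically to $\{|z|<R_1\}$ and that
$\beta=(\Id+\beta_{\rm out})\circ f$. Set
\[
\psi_+=\beta-\beta(0),\qquad \Psi=\Id+\beta_{\rm out}-\beta(0).
\]
Fix $\varrho\in(1/R_1,1/R')$. For $f$ near $\Id$ and $|\xi|>1/R'$, we have
\[
\beta_{\rm out}(\xi)=\frac1{2\pi i}\oint_{|w|=\varrho}
\frac{f'(w)\beta(w)}{\xi-f(w)}\,\dd w .
\]
So $\Psi-\Id$ is bounded on $\{|\xi|>1/R'\}$, is holomorphic in $f$, and vanishes
for $f=\Id$. It follows that
\[
\psi_-(z)=\iota\circ\Psi\circ\iota(z)
=\frac{z}{1+z\,\overline{(\Psi-\Id)(1/\bar z)}}
\]
lies in $E_{R'}(\D)$, is real analytic in $f$, and has $\psi_-'(0)=1$.

Finally, differentiating $\Psi\circ f=\psi_+$ at $\Id$ gives
$\dot\Psi+v=\dot\psi_+$. Only positive powers of $z$ occur in $\dot\psi_+$, and only
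nonpositive ones in $\dot\Psi$. Hence $\dot\psi_+=v_+$ and $\dot\Psi=-v_-$, and
then $\dot\psi_-(z)=z^2\,\overline{v_-(1/\bar z)}$.
\end{proof}

Fix $r\in(0,1)$. For $f$ near $\Id$ in $E_R(\A)$, let $N_f$ be the closed annulus
between $f(\T)$ and $r^{-2}\T$. Its boundary is parametrised by $q_{r^{-2}}$
(outgoing) and $f$ (incoming).

\begin{proposition}\label{prop:collar}
For $f$ near $\Id$ in $E_R(\A)$ there are admissible metrics $g_f$ on $N_f$ such
that
\[
\bU(f)=\frac1{\sqrt2\pi}\,e^{\cL\SL(N_f,g_f,g_\A)}\,\mc A_{N_f,g_f}
\]
is a $C^\infty$ function of $f$ with values in $\mc L(\DQp,\DQ)$. On $\DQ$,
\[
D_v\bU(\Id)=-\bU(\Id)\Big(\bH_v+\frac{\cL}{12}\Re v_0\Big).
\]
\end{proposition}

\begin{proof}
With the notation of Lemma \ref{lem:weld}, put
\[
f_+=r\psi_+,\qquad f_-=r^{-1}\psi_-\circ q_{r^2},\qquad \Phi=r\Psi .
\]
The maps $f_\pm$ are close to $q_r$ in $E_{R'}(\D)$, so they lie in $\mc S_>$. The map
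$\Phi$ is univalent near $N_f$. On $\T$ it satisfies $\Phi\circ f=f_+$ and
$\Phi\circ q_{r^{-2}}=\iota\circ f_-$. Hence $\Phi$ identifies $N_f$, with its
parametrisations, with $\iota(\A_{f_-})$ and $\A_{f_+}$ glued along $\T$.

Fix $\chi\in C_c^\infty(\D^\circ\cap rR'\D^\circ)$ equal to $1$ near $r\D$. For $f$
near $\Id$, the functions
\[
\sigma_\pm=-2\chi\cdot(\eta_{f_\pm}\circ f_\pm^{-1})
\]
are well defined, and $e^{\sigma_\pm}g_\A$ is admissible on $\A_{f_\pm}$. Let $g_f$ be
the pull-back by $\Phi$ of the metric equal to $e^{\sigma_+}g_\A$ on $\A_{f_+}$ and to
$\iota_*(e^{\sigma_-}g_\A)$ on $\iota(\A_{f_-})$. The reflection $\iota$ fixes $\T$
pointwise and exchanges incoming and outgoing circles. So the amplitude of
$\iota(\A_{f_-})$ is the transpose of that of $\A_{f_-}$, and it is also the adjoint
because the kernel is real. Propositions \ref{input1}(2) and \ref{prop:kernel} give
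\[
\bU(f)=e^{\cL\ell(f)}\,\bT_{f_-}^*\bT_{f_+},\qquad
\ell(f)=I(f_+,\sigma_+)+I(f_-,\sigma_-)+\SL(N_f,g_f,g_\A).
\]

We first treat the scalar factor. Write $g_f=e^{\omega_f}g_\A$, so that
\[
\SL(N_f,g_f,g_\A)=\frac1{96\pi}\int_{N_f}
\big(|\dd\omega_f|^2-2\omega_f\Delta\omega_f\big)\,\dd x .
\]
The functions $\sigma_\pm$ and $\omega_f$ are jointly smooth in $(f,z)$ and vanish
for $f=\Id$, and $N_f$ varies smoothly with $f$. So the three integrals in $\ell(f)$
are smooth in $f$ and are $O(\|f-\Id\|^2)$. The remaining term is
$-\frac1{12}\log|f_+'(0)f_-'(0)|=-\frac1{12}\log|r^2\psi_+'(0)|$. Therefore $\ell$ is
smooth and $D_v\ell(\Id)=-\frac1{12}\Re v_0$.

The operator factor is real analytic by Theorem \ref{th1}. At $f=\Id$ we have
$f_\pm=q_r$, $\dot f_+=rv_+$ and $\dot f_-=r(\dot\psi_-)_{r^2}$. By \eqref{DT} and then
\eqref{commute},
\[
D_v\big(\bT_{f_-}^*\bT_{f_+}\big)
=-r^{2\bH}\bH_{v_+}-\big(r^{2\bH}\bH_{(\dot\psi_-)_{r^2}}\big)^*
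=-r^{2\bH}\big(\bH_{v_+}+\bH_{\dot\psi_-}^*\big).
\]
The formula for $\dot\psi_-$ and Proposition \ref{input2}(1) give
$\bH_{\dot\psi_-}^*=\bH_{v_-}$. The right-hand side is thus $-r^{2\bH}\bH_v$. Since
$\bU(\Id)=e^{\cL\ell(\Id)}r^{2\bH}$, the proof is complete.
\end{proof}

\subsection{Amplitudes of surfaces: proof of Theorem \ref{th2}}
Choose $r$ so close to $1$ that the collars $\zeta_j(\{1\le|z|\le r^{-3}\})$ are
disjoint, contain no marked point, and carry the metric $g_\A$. Let $\Sigma^0$ be
$\Sigma$ with the sets $\zeta_j(\{1\le|z|<r^{-2}\})$ removed, and parametrise its
boundary by the maps $\zeta_j\circ q_{r^{-2}}$. This is an admissible surface with
the same marked points and Euler characteristic as $\Sigma$. By Proposition
\ref{input1}(3), $\mc A_{\Sigma^0,g}$ is a bounded linear form on
$\mc H^{\otimes b}$.

For $\bs f$ near $\Id$, the surface $\Sigma^{\bs f}$ is $\Sigma^0$ with the annuli
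$N_{f_j}$ glued on. By Proposition \ref{input1}(1) and \eqref{cocycle}, the product
$e^{\cL W(\bs f)}\mc A_{S_g\cdot\bs f,\bs\alpha}$ is the same for all admissible
metrics $g^{\bs f}$ that agree with $g$ at the marked points. We compute it with
the metric equal to $g$ on $\Sigma^0$ and to $g_{f_j}$ on $N_{f_j}$. For this choice
$W(\bs f)=\sum_j\SL(N_{f_j},g_{f_j},g_\A)$. Applying Proposition \ref{input1}(2) $b$
times, we obtain, for every choice of $g^{\bs f}$,
\begin{equation}\label{final}
\mc A_{S_g\cdot\bs f,\bs\alpha}=e^{-\cL W(\bs f)}\;\mc A_{\Sigma^0,g}\circ
\big(\bU(f_1)\otimes\dots\otimes\bU(f_b)\big).
\end{equation}
The tensor product is a bounded multilinear operation. So by Proposition
\ref{prop:collar}, the last factor is smooth in $\bs f$, on a neighbourhood $\mc U$
of $\Id$, with values in $\mc L(\DQp^{\otimes b},\mc H^{\otimes b})$. The function
$W$ is $C^1$ because the family of metrics is. This proves the regularity
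statement.

At $\bs f=\Id$ we have $W=0$, and \eqref{final} reads
$\mc A_{S_g,\bs\alpha}=\mc A_{\Sigma^0,g}\circ\bU(\Id)^{\otimes b}$. Differentiating
\eqref{final} by the product rule and inserting the value of $D_{v_j}\bU(\Id)$ gives
the stated formula. \qed

\end{document}
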